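\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\ol}{\overline}
\newcommand{\co}{\colon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Massey products and band surgery on connected sums of trefoils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use triple Massey products in branched double covers to obstruct band surgeries and ribbon surfaces, orientable or not. This determines the band surgery distance between any two connected sums of trefoils, and the nonorientable ribbon genus of every such sum.
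\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A connected surface $F\subset B^4$ bounded by a knot $K$ has a branched double cover $\Sigma(F)$. This is a $4$-manifold with boundary $\Sigma(K)$ and second Betti number $b_1(F)$~\cite{Mas,GL}, so restrictions on the $4$-manifolds bounded by $\Sigma(K)$ give lower bounds on $b_1(F)$. But $\Sigma(F)$ is not an arbitrary $4$-manifold. Its covering involution acts by $-1$ on reduced cohomology with coefficients in a field of odd characteristic, which forces cup products of classes of positive degree to vanish. Consequently, all triple Massey products of such classes are defined, and they have no indeterminacy.

In this paper we turn these secondary products, with $\ZZ/3$ coefficients, into a lower bound, and show that the bound is sharp for connected sums of trefoils.

A \emph{band surgery} on an unoriented link replaces two opposite sides of an embedded rectangle, which meets the link in exactly those sides, by the other two sides. Let $\dist(K,K')$ be the least number of band surgeries needed to turn $K$ into $K'$. If all intermediate links are required to be knots, one obtains the $H(2)$-Gordian distance~\cite{HNT,Kan}. This distance is hard to compute even for small knots, and the distance from a knot to its mirror has received particular attention~\cite{MV,Liv}. A closely related quantity is the \emph{nonorientable ribbon genus} $\gamma_r(K)$, the least first Betti number of a nonorientable ribbon surface in $B^4$ bounded by $K$.

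There are several known lower bounds for these quantities. The dimension of $H_1(\Sigma(K);\ZZ/p)$ changes by at most one under a band surgery~\cite{HNT}, but it does not distinguish a knot from its mirror. The linking form obstructs surfaces with small first Betti number~\cite{Lic,MY,GL}, but its Witt class has order at most four. The bounds from Heegaard Floer and Khovanov homology due to Batson, Ozsv\'ath--Stipsicz--Szab\'o, and Ballinger can be arbitrarily large, but they vanish on alternating knots~\cite{Bat,OSS,Bal}. Gilmer--Livingston showed that $\gamma_r$ is unbounded by using Casson--Gordon invariants~\cite{GL}. To our knowledge, neither quantity has been determined for the simplest infinite family of composite knots, the connected sums of trefoils.

Let $T$ be the right-handed trefoil and $\ol T$ its mirror. For $a,b\geq 0$, let $T_{a,b}$ be the connected sum of $a$ copies of $T$ and $b$ copies of $\ol T$. For an integer $m$, set
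\begin{equation}\label{eq:psi}
  \psi(m)=|m|-2\left\lfloor |m|/3\right\rfloor .
\end{equation}
Equivalently, $\psi(m)$ is the least integer which is at least $|m|/3$ and has the same parity as $m$.

\begin{theorem}\label{thm:distance}
Let $a,b,a',b'\geq 0$, and write $x=a-a'$ and $y=b-b'$. For any knot $J$ whose determinant is prime to $3$,
\[
  \dist(J\# T_{a,b},\,J\# T_{a',b'})=\max\{|x+y|,\ \psi(x-y)\}.
\]
The $H(2)$-Gordian distance is given by the same formula. In particular, the connected sum of $n$ right-handed trefoils is at distance exactly $2n-2\lfloor 2n/3\rfloor$ from its mirror.
\end{theorem}

Call a locally flat surface $F\subset B^4$ bounded by $K$ \emph{homotopy ribbon} if the map $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus F)$ is onto. Ribbon surfaces have this property.

\begin{theorem}\label{thm:genus}
If $a\neq b$, then $\gamma_r(T_{a,b})=\psi(a-b)$. Moreover, no locally flat, homotopy ribbon surface bounded by $T_{a,b}$ has smaller first Betti number.
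\end{theorem}

So, for $n=1,2,3,4,5,6,7,\dots$ the nonorientable ribbon genus of a sum of $n$ right-handed trefoils is $1,2,1,2,3,2,3,\dots$. In particular, $T\# T\# T$ bounds a smooth M\"obius band.

Theorems~\ref{thm:distance} and~\ref{thm:genus} are proved in Section~\ref{sec:apps}. The upper bounds come from one elementary band surgery. The lower bounds come from Theorem~\ref{thm:main}, which applies to connected sums of arbitrary knots whose determinants are divisible by $3$ exactly once. The covering involution cannot be dispensed with: the branched double cover of a sum of $12k$ trefoils bounds a smooth $4$-manifold with $b_2=3k$ and with fundamental group carried by the boundary, while the ribbon genus is $4k$ (Proposition~\ref{prop:nonequivariant}). Thus the theorems are out of reach of any obstruction that treats $\Sigma(F)$ merely as a $4$-manifold of this kind.

We do not determine the nonorientable four-genus of these knots when arbitrary surfaces are allowed. What we prove is that a surface which improves on Theorem~\ref{thm:genus} has an element of order $9$ in the first homology of its branched double cover and, if smooth, has a correspondingly large number of local maxima (Corollary~\ref{cor:maxima}).

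Two ingredients come from other subjects. The observation that an involution acting by $-1$ removes the quadratic terms from the relations of a pro-$p$ group, leaving cubic ones, is due to Koch--Venkov in their work on class field towers~\cite{KV}. The dimension estimate we need rests on the linear version of Kneser's addition theorem~\cite{HLX,MZ}. Within knot theory, the closest precedent we know is Park--Powell's obstruction to ribbon disks from triple linking numbers~\cite{PP}. It uses the infinite cyclic cover, which does not extend over the complement of a nonorientable surface.

Here is an outline of the paper. Section~\ref{sec:background} collects the facts we need about branched double covers. In Section~\ref{sec:form} we define a quartic form on $H^1(\Sigma(K);\ZZ/3)$, show that it vanishes on classes which extend over $\Sigma(F)$, and compute it for connected sums. Section~\ref{sec:linear} bounds the dimension of a subspace on which such a form vanishes, and Section~\ref{sec:obstruction} deduces the obstruction. The applications, and a few questions, are in Section~\ref{sec:apps}.

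\section{Background on branched double covers}\label{sec:background}

Throughout, $\FF=\ZZ/3$, and homology has integer coefficients unless others are indicated. A \emph{surface bounded by $K$} is a compact, connected, locally flat, properly embedded surface $F\subset B^4$ with boundary $K$. It may or may not be orientable. A smooth surface is \emph{ribbon} if the radius restricts to a Morse function on it with no local maxima in its interior.

Fix a surface $F$ bounded by $K$. Write $Y=\Sigma(K)$ and $W=\Sigma(F)$ for the branched double covers, and $\tau$ for the covering involution. Since $F$ has a normal bundle~\cite[Section 9.3]{FQ}, $W$ is a compact, connected, oriented topological $4$-manifold with boundary $Y$. The group $H_1(Y)$ is finite, of order $\det(K)$. We will use the following standard facts~\cite{Mas,GL}:
\begin{equation}\label{eq:betti}
  H_1(W)\text{ is finite},\qquad b_2(W)=b_1(F).
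\end{equation}

\begin{lemma}\label{lem:cup}
If $X=W$ or $X=Y$, then $\tau^*=-1$ on $H^1(X;\FF)$ and $H^2(X;\FF)$, and the cup product $H^1(X;\FF)\otimes H^1(X;\FF)\to H^2(X;\FF)$ is zero.
\end{lemma}
\begin{proof}
Since $2$ is invertible in $\FF$, the $\tau$-invariant part of $H^i(X;\FF)$ is isomorphic to $H^i(X/\tau;\FF)$~\cite[Theorem III.7.2]{Bre}. The quotient is $B^4$ or $S^3$, so this group vanishes for $i=1,2$. As $u+\tau^*u$ is invariant for every class $u$, the first statement follows. For $a,b\in H^1(X;\FF)$ we then have
\[
  -(a\cup b)=\tau^*(a\cup b)=(-a)\cup(-b)=a\cup b,
\]
so $a\cup b=0$.
\end{proof}

Next we estimate how many classes on $Y$ extend over $W$. For the rest of this section, assume that $H_1(Y)$ has no element of order $9$. Its $3$-primary part is then a vector space over $\FF$, of dimension $n$, say.

\begin{definition}\label{def:C}
Let $C(F)$ be the image of the restriction map $H^1(W;\FF)\to H^1(Y;\FF)$. Let $A$ be the $3$-primary part of $H_1(W)$, let $I\subset A$ be the image of the $3$-primary part of $H_1(Y)$, and set
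\[
  \nu(F)=\dim_\FF(I\cap 3A).
\]
\end{definition}

\begin{lemma}\label{lem:count}
We have $b_1(F)+2\nu(F)\geq n-2\dim C(F)$.
\end{lemma}
\begin{proof}
Let $e=\dim I$. A homomorphism $I\to\FF$ extends to $A$ if and only if it vanishes on $I\cap 3A$. Hence $\dim C(F)=e-\nu(F)$.

Duality identifies the kernel of $H_1(Y)\to H_1(W)$ with the image $R$ of $H^2(W)\to H^2(Y)$. So, the $3$-primary part of $R$ has dimension $n-e$. The torsion subgroup of $H^2(W)$ is $\Ext(H_1(W),\ZZ)$. Its image $R_0$ in $H^2(Y)=\Ext(H_1(Y),\ZZ)$ is Pontryagin dual to the image of $H_1(Y)$ in $H_1(W)$, so the $3$-primary part of $R_0$ has dimension $e$. By~\eqref{eq:betti}, $R/R_0$ is generated by $b_1(F)$ elements. Therefore $n-e\leq e+b_1(F)$, which is the claim.
\end{proof}

The correction term $\nu(F)$ is controlled as follows.

\begin{lemma}\label{lem:nu}
If $F$ is homotopy ribbon, or if $H_1(W)$ has no element of order $9$, then $\nu(F)=0$. If $F$ is smooth and the radius restricts to a Morse function on $F$ with $\mu$ interior local maxima, then $\nu(F)\leq\mu$.
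\end{lemma}
\begin{proof}
If $H_1(W)$ has no element of order $9$, then $3A=0$. If $F$ is homotopy ribbon, then passing to subgroups of index two shows that $\pi_1(Y)\to\pi_1(W)$ is onto. So, $A=I$, and again $3A=0$.

For the last statement, let $E$ and $E_K$ be the exteriors of $F$ and $K$, and let $\widetilde E$ and $\widetilde E_K$ be their double covers. The manifold $E$ is obtained from a collar on $E_K$ by attaching $\mu$ handles of index one, together with handles of higher index (see~\cite[Section 6.2]{GS}). Hence the $(-1)$-eigenspace of $\tau$ on $H_1(\widetilde E,\widetilde E_K;\FF)$ has dimension at most $\mu$. The natural map from this homology group to $H_1(W,Y;\FF)=(A/I)\otimes\FF$ is onto and equivariant, and $\tau$ acts on its target by $-1$, by Lemma~\ref{lem:cup}. Thus the finite group $A/I$ is generated by $\mu$ elements, and its subgroup of elements killed by $3$ has dimension at most $\mu$. Since $3I=0$, multiplication by $3$ gives a well-defined map from that subgroup onto $I\cap 3A$.
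\end{proof}

\section{The quartic form}\label{sec:form}

Let $X$ be a space in which all cup products of classes in $H^1(X;\FF)$ vanish. Given three such classes, represented by cocycles $a,b,c$, choose $1$-cochains $u,v$ with $\delta u=a\cup b$ and $\delta v=b\cup c$. The \emph{Massey product} is
\[
  \langle a,b,c\rangle=[u\cup c+a\cup v]\in H^2(X;\FF).
\]
In general, this class is well defined modulo $a\cup H^1(X;\FF)+H^1(X;\FF)\cup c$. Under our assumption that subspace is zero. It follows that the Massey product is a trilinear operation, natural with respect to maps between spaces satisfying the assumption.

Any space with $\dim H^1(X;\FF)\leq 1$ satisfies the assumption, by graded commutativity. Let $\beta$ be the Bockstein homomorphism of $0\to\ZZ/3\to\ZZ/9\to\ZZ/3\to 0$. The next lemma is a special case of a theorem of Kraines~\cite{Kra}; we include the short computation.

\begin{lemma}\label{lem:kraines}
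If $X$ is as above and $\alpha\in H^1(X;\FF)$, then $\langle\alpha,\alpha,\alpha\rangle=-\beta\alpha$.
\end{lemma}
\begin{proof}
By naturality, it suffices to treat the tautological class in the group cohomology of $\ZZ/3$. Represent group elements by integers $g,h\in\{0,1,2\}$, so that $\alpha(g)=g$. The residue of $\binom{g}{2}$ modulo $3$ depends only on the residue of $g$, and the cochain $u(g)=-\binom g2$ satisfies $(\delta u)(g,h)=gh$. So, the Massey product is represented by
\[
  (g,h)\longmapsto -\binom g2 h-g\binom h2=-\binom{g+h}{3}.
\]
Modulo $3$, the number $\binom{g+h}{3}$ is $1$ if $g+h\geq 3$ and $0$ otherwise. This is the carry cocycle, which represents $\beta\alpha$.
\end{proof}

By Lemma~\ref{lem:cup}, Massey products are defined on both $Y=\Sigma(K)$ and $W=\Sigma(F)$.

\begin{definition}
The \emph{quartic form} of $K$ is the $4$-linear form on $H^1(Y;\FF)$ given by
\[
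  q_K(a,b,c,e)=\bigl(\langle a,b,c\rangle\cup e\bigr)[Y]\in\FF .
\]
\end{definition}

\begin{proposition}\label{prop:vanish}
Let $F$ be any surface bounded by $K$. If $a,b,c,e\in H^1(Y;\FF)$ all extend over $W$, then $q_K(a,b,c,e)=0$.
\end{proposition}
\begin{proof}
Choose extensions $\tilde a,\tilde b,\tilde c,\tilde e$. By naturality, $\langle a,b,c\rangle\cup e$ is the restriction of the class $\langle\tilde a,\tilde b,\tilde c\rangle\cup\tilde e\in H^3(W;\FF)$. The fundamental class of $Y$ is zero in $H_3(W;\FF)$.
\end{proof}

We now compute $q_K$ for the knots of interest. Call a knot $K$ \emph{$3$-simple} if $\det(K)$ is divisible by $3$ but not by $9$. Then $H^1(Y;\FF)$ and $H^2(Y;\FF)$ are one-dimensional. A generator $\alpha$ of $H^1(Y;\FF)$ does not lift to $\ZZ/9$ coefficients, so $\beta\alpha\neq0$. By Poincar\'e duality, there is a sign $\epsilon(K)\in\{1,-1\}$ with
\[
  (\beta\alpha\cup\alpha)[Y]=\epsilon(K)\pmod 3 .
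\]
It is unchanged when $\alpha$ is replaced by $-\alpha$, and it records the isomorphism type of the linking form on the $3$-torsion in $H_1(Y)$. It does not depend on the orientation of $K$, and $\epsilon(\ol K)=-\epsilon(K)$. The trefoil is $3$-simple.

\begin{proposition}\label{prop:compute}
Let $K=K_1\#\cdots\# K_n\# J$, where each $K_j$ is $3$-simple and $\det(J)$ is prime to $3$. There is an identification $H^1(\Sigma(K);\FF)\cong\FF^n$ under which
\[
  q_K(a,b,c,e)=-\sum_{j=1}^n\epsilon(K_j)\,a_jb_jc_je_j .
\]
\end{proposition}
\begin{proof}
The manifold $Y=\Sigma(K)$ is the connected sum of the manifolds $Y_j=\Sigma(K_j)$ and of $\Sigma(J)$, and the last summand has no $\FF$-cohomology in degrees $1$ and $2$. Let $Y_j^\circ\subset Y$ be the punctured copy of $Y_j$. Restriction gives isomorphisms
\[
  H^i(Y;\FF)\cong\bigoplus_{j=1}^n H^i(Y_j^\circ;\FF),\qquad i=1,2.
\]
Let $\alpha_j$ be the pullback of a generator of $H^1(Y_j;\FF)$ under the collapse map $Y\to Y_j$, and use the $\alpha_j$ as a basis. A class $a=\sum_j a_j\alpha_j$ restricts to $a_j\alpha_j$ on $Y_j^\circ$. By naturality, trilinearity, and Lemma~\ref{lem:kraines}, the restriction of $\langle a,b,c\rangle$ to $Y_j^\circ$ is $-a_jb_jc_j\,\beta\alpha_j$. Hence
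\[
  \langle a,b,c\rangle=-\sum_{j=1}^n a_jb_jc_j\,\beta\alpha_j .
\]
Finally, $(\beta\alpha_j\cup\alpha_k)[Y]$ is $\epsilon(K_j)$ if $j=k$. It is zero if $j\neq k$, because the two classes are then pulled back from different summands of a wedge.
\end{proof}

\section{Subspaces on which the form vanishes}\label{sec:linear}

This section is linear algebra. Given a field $k$, regard $k^n$ as an algebra under coordinatewise multiplication. Its units are the vectors with no zero coordinate. Its unital subalgebras correspond to the partitions of $\{1,\dots,n\}$: each consists of the vectors which are constant on the parts of a partition. For subspaces $U,V\subset k^n$, let $UV$ be the span of the products $uv$ with $u\in U$ and $v\in V$.

The following is a form of Kneser's theorem for codes, due to Mirandola--Z\'emor~\cite{MZ} and modeled on the version for field extensions in~\cite{HLX}. We reproduce the standard argument so that the paper is self-contained.

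\begin{lemma}\label{lem:kneser}
Let $k$ be an infinite field, and let $U,V\subset k^n$ be subspaces, each containing a unit. Then there is a unital subalgebra $H\subset k^n$ such that $UV$ is an $H$-module and
\[
  \dim UV\geq\dim U+\dim V-\dim H .
\]
\end{lemma}
\begin{proof}
A vector space over $k$ is not a finite union of proper subspaces. So, if a subspace of $k^n$ contains a unit, then its units are not contained in any finite union of its proper subspaces. In particular, they span it.

We first show that for each unit $u\in U$ there are a unital subalgebra $H_u$ and an $H_u$-module $M_u$ such that
\begin{equation}\label{eq:kneser}
  uV\subset M_u\subset UV,\qquad \dim M_u+\dim H_u\geq\dim U+\dim V .
\end{equation}
After dividing $U$ by $u$, we may assume $u=1$. We induct on $\dim U$. If $UV\subset V$, take $M_1=V$ and let $H_1$ be the algebra generated by $U$. Otherwise, there is a unit $v\in V$ with $Uv\not\subset V$. Put
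\[
  U'=U\cap v^{-1}V,\qquad V'=V+Uv .
\]
Then $1\in U'$, $\dim U'<\dim U$, and $\dim U'+\dim V'=\dim U+\dim V$. Also $V\subset V'$, and $U'V'\subset U'V+(U'v)U\subset UV$. The algebra and module given by induction for the pair $(U',V')$ therefore satisfy~\eqref{eq:kneser}.

There are only finitely many unital subalgebras of $k^n$. By the first paragraph, there is one, $H$, such that the units $u\in U$ with $H_u=H$ span $U$. Then $UV$ is the sum of the corresponding modules $M_u$, so it is an $H$-module. The inequality follows from~\eqref{eq:kneser}.
\end{proof}

\begin{proposition}\label{prop:codes}
Let $\epsilon_1,\dots,\epsilon_n\in\{1,-1\}$, and let $m\in\ZZ$ be their sum. Suppose $C\subset\FF^n$ is a subspace such that
\begin{equation}\label{eq:quartic}
  \sum_{j=1}^n\epsilon_j\,a_jb_jc_je_j=0\qquad\text{for all }a,b,c,e\in C .
\end{equation}
Then $n-2\dim C\geq\psi(m)$.
\end{proposition}
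\begin{proof}
Let $d=\dim C$. Since $n-2d$ has the same parity as $m$, it suffices to show that
\begin{equation}\label{eq:goal}
  3(n-2d)\geq|m| .
\end{equation}
We induct on $n$. The case $d=0$ is clear, so assume $d\geq 1$.

Call $C$ \emph{reducible} if $\{1,\dots,n\}$ has a partition into at least two nonempty parts such that the projection of $C$ to the coordinates in each part again satisfies~\eqref{eq:quartic}. In that case, $d$ is at most the sum of the dimensions of the projections. Adding the inequalities~\eqref{eq:goal} for the parts and using the triangle inequality gives~\eqref{eq:goal} for $C$. So, assume that $C$ is not reducible. In particular, no coordinate vanishes identically on $C$.

Let $k$ be an algebraic closure of $\FF$ and let $U=C\otimes k\subset k^n$. Then $U$ contains a unit. By~\eqref{eq:quartic}, the subspace $S=UU$ is totally isotropic for the nondegenerate bilinear form $\sum_j\epsilon_jx_jy_j$. Hence $\dim S\leq n/2$.

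Apply Lemma~\ref{lem:kneser} with $V=U$. Let $N$ be a part of the partition corresponding to $H$, and let $1_N\in H$ be its indicator vector. For $a,b,c,e\in C$, the vectors $1_Nab$ and $ce$ lie in $S$, so they are orthogonal. This says that the projection of $C$ to the coordinates in $N$ satisfies~\eqref{eq:quartic}. As $C$ is not reducible, the partition has a single part. So, $\dim H=1$ and $\dim S\geq 2d-1$. We conclude that
\[
  n\geq 4d-2 .
\]

If $n\geq 3d$, then $3(n-2d)\geq n\geq|m|$ and we are done. Otherwise $4d-2\leq n<3d$, which forces $d=1$ and $n=2$. In this case $C$ is spanned by a vector with entries $\pm1$, and~\eqref{eq:quartic} says that $m\equiv 0\pmod 3$. Since $|m|\leq 2$, we get $m=0$, and~\eqref{eq:goal} holds.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

Combining the previous three sections gives our main estimate.

\begin{theorem}\label{thm:main}
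Let $K=K_1\#\cdots\# K_n\# J$, where each $K_j$ is $3$-simple and $\det(J)$ is prime to $3$. Let $m=\sum_j\epsilon(K_j)$. Then every surface $F$ bounded by $K$ satisfies
\[
  b_1(F)+2\nu(F)\geq\psi(m).
\]
In particular, if $F$ is homotopy ribbon, then $b_1(F)\geq\psi(m)$.
\end{theorem}
\begin{proof}
The $3$-primary part of $H_1(\Sigma(K))$ is $\FF^n$, so Definition~\ref{def:C} applies. By Propositions~\ref{prop:vanish} and~\ref{prop:compute}, the subspace $C(F)\subset\FF^n$ satisfies~\eqref{eq:quartic} with $\epsilon_j=\epsilon(K_j)$. Lemma~\ref{lem:count} and Proposition~\ref{prop:codes} now give
\[
  b_1(F)+2\nu(F)\geq n-2\dim C(F)\geq\psi(m).
\]
The last sentence follows from Lemma~\ref{lem:nu}.
\end{proof}

\begin{corollary}\label{cor:maxima}
With $K$ and $m$ as in Theorem~\ref{thm:main}, suppose $F$ is a surface bounded by $K$ with $b_1(F)<\psi(m)$. Then $H_1(\Sigma(F))$ has an element of order $9$. If $F$ is smooth and the radius is a Morse function on it, then $F$ has at least $(\psi(m)-b_1(F))/2$ interior local maxima.
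\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:nu}.
\end{proof}

\begin{corollary}\label{cor:bands}
Let $K$ and $K'$ be knots of the form considered in Theorem~\ref{thm:main}, with sums of signs $m$ and $m'$. Then $\dist(K,K')\geq\psi(m-m')$.
\end{corollary}
\begin{proof}
Suppose $h$ band surgeries turn $K$ into $K'$. We may assume that they all avoid a small ball meeting $K$ in a trivial arc. Tie a copy of $\ol{K'}$ into this arc, choosing its direction so that the final knot $K'\#\ol{K'}$ is the standard ribbon connected sum of a knot and its mirror. The initial knot is then a connected sum of $K$ and $\ol{K'}$. It has the form required by Theorem~\ref{thm:main}, with sum of signs $m-m'$.

The trace of the band surgeries, followed by a ribbon disk for $K'\#\ol{K'}$, is a surface $F$ with no interior local maxima and with Euler characteristic $1-h$. It has no closed components and its boundary is a knot, so it is connected and $b_1(F)=h$. Theorem~\ref{thm:main} gives $h\geq\psi(m-m')$.
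\end{proof}

\begin{remark}
These bounds apply to knots whose algebraic concordance class has finite order. For instance, $7_7$ is alternating, has determinant $21$, and has order four in the algebraic concordance group. The sum of $n$ copies of it has $\gamma_r\geq\psi(n)$, and is at distance at least $\psi(2n)$ from its mirror. Livingston--Naik proved, using Casson--Gordon invariants, that every $3$-simple knot has infinite order in the concordance group~\cite{LN}.
\end{remark}

\section{Computations and questions}\label{sec:apps}

\subsection{A band surgery}
The trefoil bounds a M\"obius band in $S^3$ with unknotted core, so a single band surgery turns it into the unknot. We need just one other move. It is elementary and we do not claim it as new, but we give a proof because the chirality matters.

\begin{lemma}\label{lem:band}
A single band surgery turns $T\# T$ into $\ol T$. By mirroring, a single band surgery turns $\ol T\#\ol T$ into $T$.
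\end{lemma}
\begin{proof}
Write $P(p_1,\dots,p_r)$ for the pretzel link with vertical columns of $p_1,\dots,p_r$ half twists, with signs chosen so that $P(3,0)=T$. Then $P(3,3,0)=T\# T$. This knot is obtained from $P(3,3,-1)$ by smoothing the crossing in the last column, which is a band surgery. So, we must show that $P(3,3,-1)=\ol T$.

For odd $p,q,r$, the symmetrized Seifert form of the usual genus one surface for $P(p,q,r)$ is
\[
  \begin{pmatrix}p+q&q\\ q&q+r\end{pmatrix},
\]
up to an overall sign which does not depend on $p,q,r$. For both $(3,3,-1)$ and $(1,1,1)$, this matrix is positive definite with determinant $3$. The knot $P(3,3,-1)$ is two-bridge, as one of its three columns is a single crossing. Since it has determinant $3$, it is a trefoil, and since it has the same signature as the trefoil $P(1,1,1)$, the two are isotopic.

Finally, turning the diagram of $P(3,0)$ through a right angle converts its column of three crossings into three columns with one crossing each, of the opposite sign. Thus $T=P(-1,-1,-1)$, and $P(1,1,1)=\ol T$.
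\end{proof}

\subsection{The ribbon genus}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The sum of signs for $T_{a,b}$ is $(a-b)\epsilon(T)$. So, by Theorem~\ref{thm:main}, every homotopy ribbon surface bounded by $T_{a,b}$ has $b_1\geq\psi(a-b)$.

For the upper bound, we may assume $a>b$ by mirroring. By Lemma~\ref{lem:band}, one band surgery turns $T\# T\# T$ into the ribbon knot $T\#\ol T$. Hence $T\# T\# T$ bounds a connected ribbon surface with $b_1=1$, which is necessarily a M\"obius band. The trefoil also bounds a ribbon M\"obius band. Write $a-b=3k+r$ with $0\leq r\leq 2$. Take the boundary connected sum of $k$ M\"obius bands of the first kind, $r$ of the second kind, and $b$ ribbon disks for $T\#\ol T$. This is a nonorientable ribbon surface bounded by $T_{a,b}$, and its first Betti number is $k+r=\psi(a-b)$.
\end{proof}

\subsection{The band surgery distance}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
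We begin with the lower bound. Corollary~\ref{cor:bands} shows that the distance is at least $\psi(x-y)$. If two links differ by a band surgery, then their branched double covers are Dehn fillings of the same manifold $M$. The first homology of each filling is the quotient of $H_1(M)$ by one element, so their first homology groups with coefficients in $\FF$ differ in dimension by at most one. For $J\# T_{a,b}$ this dimension is $a+b$. Hence the distance is also at least $|x+y|$.

For the upper bound, we construct a sequence of band surgeries that passes only through knots. This will also prove the statement about the $H(2)$-Gordian distance. Summands common to the two knots will be left alone.

If $xy\geq 0$, remove or insert trefoil summands one at a time. This takes $|x|+|y|=|x+y|$ band surgeries. If $xy<0$, then after exchanging the two knots we may assume $x>0>y$. So, it suffices to show that for all $s,t\geq 0$ one can pass from $T_{s,0}$ to $T_{0,t}$, through knots, using at most
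\[
  D(s,t)=\max\{|s-t|,\ \psi(s+t)\}
\]
band surgeries.

We induct on $s+t$. By mirroring and reversing the sequence, we may assume $s\geq t$. If $t=0$, remove the $s$ trefoils one at a time. If $s=t=1$, pass through the unknot, using $2=\psi(2)$ band surgeries. In the remaining cases, $s\geq2$ and $t\geq 1$. By Lemma~\ref{lem:band}, one band surgery turns $T_{s,0}$ into $T_{s-2,0}\#\ol T$. By induction, at most $D(s-2,t-1)$ more turn this into $T_{0,t-1}\#\ol T=T_{0,t}$. It remains to check that
\[
  1+D(s-2,t-1)\leq D(s,t).
\]
Since $s+t\geq 3$, we have $1+\psi(s+t-3)=\psi(s+t)$. If $s>t$, then $1+|s-t-1|=s-t$. If $s=t$, then $1+|s-t-1|=2\leq\psi(2s)$, because $\psi(2s)$ is even and positive. This completes the induction.
\end{proof}

\subsection{The role of the involution}
If $F$ is homotopy ribbon, then $\Sigma(F)$ has $b_1=0$ and $b_2=b_1(F)$, and its fundamental group is carried by its boundary. These properties alone do not imply Theorem~\ref{thm:genus}.

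\begin{proposition}\label{prop:nonequivariant}
For every $k\geq 1$, the manifold $\Sigma(T_{4k,0})$ bounds a smooth, compact, oriented $4$-manifold $X$ such that $b_1(X)=0$, $b_2(X)=k$, and $\pi_1(\partial X)\to\pi_1(X)$ is onto.
\end{proposition}
\begin{proof}
By taking boundary connected sums, we may assume $k=1$. We use a classical quotient of the projective plane. Let $\omega=e^{2\pi i/3}$, and let $G\cong(\ZZ/3)^2$ act on $\CP^2$ through the maps
\[
  [z_0:z_1:z_2]\mapsto[z_0:\omega z_1:\omega^2z_2],\qquad
  [z_0:z_1:z_2]\mapsto[z_1:z_2:z_0].
\]
Each nontrivial element of $G$ is represented by a matrix with eigenvalues $1,\omega,\omega^2$. So, it has three isolated fixed points, and acts near each with eigenvalues $\omega$ and $\omega^2$. No point is fixed by all of $G$. It follows that there are exactly four orbits which are not free, one for each subgroup of order three.

Delete small invariant balls around these orbits and take the quotient by $G$. The resulting manifold has fundamental group $G$ and $b_2=1$. Its boundary consists of four copies of a lens space with fundamental group $\ZZ/3$, all with the same orientation. Orient the manifold so that each copy is $\Sigma(T)$, and delete neighborhoods of three arcs connecting the four copies. This gives a manifold $X$ with boundary $\Sigma(T_{4,0})$, and changes neither the fundamental group nor $b_2$. The fundamental groups of the lens spaces map onto the four subgroups of order three, which generate $G$.
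\end{proof}

For $k=1$, the classes on $\partial X$ which extend over $X$ form, in suitable coordinates, the plane spanned by $a=(1,0,1,1)$ and $b=(0,1,1,-1)$. This plane is isotropic for the linking form, but $\sum_ja_j^2b_j^2\neq0$ in $\FF$. So, it is exactly the quartic form that prevents $X$ from being a branched double cover of the $4$-ball along a surface bounded by $T_{4,0}$.

\subsection{Questions}
We close with two directions in which the results above are incomplete.

Let $\gamma_4(K)$ be the least first Betti number of any smooth nonorientable surface bounded by $K$. Theorem~\ref{thm:genus} gives $\gamma_4(T_{n,0})\leq\psi(n)$. Our proof of the reverse inequality breaks down when a character of order $3$ on $\Sigma(K)$ extends over $\Sigma(F)$ only as a character of higher order, which is what $\nu(F)$ measures.

\begin{question}
Is $\gamma_4(T_{n,0})=\psi(n)$ for all $n\geq1$? Does the same formula hold for locally flat surfaces?
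\end{question}

By Theorem~\ref{thm:genus}, a negative answer in the smooth case would give a connected sum of trefoils with $\gamma_4<\gamma_r$.

The prime $3$ enters through Lemma~\ref{lem:kraines}. For a prime $p>3$, the Bockstein homomorphism is a $p$-fold Massey product~\cite{Kra}. The covering involution does not force the triple products on $\Sigma(F)$ to vanish, so that $p$-fold product need not be defined there.

\begin{question}
For a prime $p>3$, what is the nonorientable ribbon genus of the connected sum of $n$ copies of the $(2,p)$ torus knot? What is the band surgery distance from this sum to its mirror?
\end{question}

\end{document}
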